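\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RL}{\RR(\!(L)\!)}
\numberwithin{equation}{section}

\title{A short construction of a quasianalytic Ilyashenko field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Speissegger's theorem that Ilyashenko's almost regular germs lie in a quasianalytic Hardy field that contains $\exp$ and $\log$ and is closed under $\log$-composition. The field is obtained by repeatedly taking closures in one ultrametric ring of holomorphic germs, so its closure properties reduce to continuity and Taylor's formula. The asymptotic expansions are added afterwards, and no formal composition of transseries is needed.
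\end{abstract}

\maketitle

\section{Introduction}

Almost regular germs were introduced by Ilyashenko \cite{I} to treat the transition maps of hyperbolic saddles in Dulac's problem; see also \cite[Section 24]{IY}. A real germ $f$ at $+\infty$ is \textbf{almost regular} if it extends to a bounded holomorphic function on a \textbf{standard quadratic domain}
\[
\Omega_D:=\{w+D\sqrt{1+w}:\ \re w>0\},\qquad D>0,
\]
and there are reals $0\le\nu_0<\nu_1<\cdots$ tending to $+\infty$ and real polynomials $p_i$, with $p_0$ a nonzero constant, such that for all $N$,
\begin{equation}\label{dulac}
f(z)-\sum_{i=0}^N p_i(z)e^{-\nu_iz}=o(e^{-\nu_Nz})\quad\text{as }|z|\to\infty\text{ in }\Omega_D.
\end{equation}
Such a germ is determined by its Dulac series $\sum p_i(x)e^{-\nu_ix}$. Moreover, the class $\A$ of these germs is \textbf{closed under $\log$-composition}: it contains $f\circ(-\log)\circ g$ whenever it contains $f$ and $g$ and $1/g$ is \textbf{infinitely increasing}, that is, tends to $+\infty$.

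Speissegger \cite{S} enlarged $\A$, which is not closed under sums, to a field with analogous properties. To state his result, write $\log_i$ for the $i$th iterate of $\log$, and let $L$ be the group of all monomials
\[
\exp^{r_{-1}}x^{r_0}\log_1^{r_1}\cdots\log_k^{r_k},\qquad k\in\NN,\ r_i\in\RR.
\]
It is ordered by $m<n$ if $m=o(n)$, which is the lexicographic order of the exponents. Let $\RL$ be the field of series $F=\sum_{m\in L}c_mm$ with real coefficients and reverse well-ordered support. The \textbf{truncation} of $F$ at $n\in L$ is $F_n:=\sum_{m\ge n}c_mm$.

\begin{df}[\cite{S}]\label{qaa}
Let $\K$ be a field of real germs at $+\infty$ containing $\RR$, and let $T:\K\to\RL$ be an $\RR$-algebra homomorphism. Then $(\K,L,T)$ is a \textbf{quasianalytic asymptotic field}, or \textbf{qaa field}, if
\begin{enumerate}
\item[(i)] $T$ is injective;
\item[(ii)] $(Tf)_n\in T(\K)$ for all $f\in\K$ and $n\in L$;
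\item[(iii)] $f-T^{-1}((Tf)_n)=o(n)$ at $+\infty$ for all $f\in\K$ and $n\in L$.
\end{enumerate}
\end{df}

\begin{thm}[Speissegger \cite{S}]\label{main}
\leavevmode
\begin{enumerate}
\item There is a qaa field $(\F,L,T)$ with $\A\cup\{\exp,\log\}\subseteq\F$.
\item This field is closed under differentiation and under $\log$-composition.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{S}, the elements of $\RL$ are also described as monomial multiples of generalized power series. As noted in \cite[Section 2]{GKS}, the expansions constructed in \cite{S} need not have this form. For example, the Dulac series $\sum x^ne^{-nx}$ of $1/(1-xe^{-x})$ contains arbitrarily large powers of $x$. I therefore read $\RL$ as in \cite{GKS}. The other finiteness properties of the series in \cite{S} are verified in Remark \ref{supports}.
\end{rmk}

The proof in \cite{S} defines $\F$ by the existence of asymptotic expansions on standard quadratic domains. For each operation on germs, it then constructs a candidate expansion of the result and verifies it. For $\log$-composition, this involves a formal calculus of composition, inverses and Taylor expansions of transseries, and estimates of Taylor terms from above and below. Galal, Kaiser and Speissegger \cite{GKS} extend the construction to a larger field by the same method; their results do not include closure under $\log$-composition.

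The proof given here uses no expansions to define or study the germs. I work in one ring $\OO$ of holomorphic germs, in which two germs are close if their difference is $O(e^{-rz})$ for a large $r$ on \emph{some} quadratic domain. Starting from $\F_0=\RR$, I put
\[
\F_{k+1}:=\text{the closure in $\OO$ of the span of }\{(a\circ\log)\,e^{-rx}:\ a\in\F_k,\ r\in\RR\}.
\]
A continuous linear operation then only has to be checked on these generators. A single lemma on substitution in power series gives inverses, powers, logarithms and the remaining case of $\log$-composition. The map $T$ is an isometry defined on the generators, and it plays no part in the proof of Theorem \ref{main}(2).

Taking the coefficients at each level from the previous level composed with $\log$ is the idea of \cite{S}, where it is traced to Ilyashenko's superexact expansions. The division into two cases in Section \ref{comp} also comes from \cite{S}, and Lemma \ref{unique} is due to Ilyashenko. Quadratic domains given by an explicit inequality appear in \cite{KRS}, and a ring of germs on quadratic domains appears in \cite{PRT}. Measuring an asymptotic order by an ultrametric is classical; see \cite{LR}.

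Sections \ref{domains} and \ref{order} set up the ring $\OO$. Section \ref{construction} proves part (1) of the theorem, Sections \ref{diff} and \ref{comp} prove part (2), and Section \ref{remarks} compares the outcome with \cite{S}. Besides Cauchy's estimates and the identity theorem, the only analytic input is the Phragm\'en--Lindel\"of principle for sectors.

\begin{fact}[{\cite[\S5.61]{T}}]\label{PL}
Let $h$ be holomorphic near a closed sector of opening $\pi/\alpha$, where $\alpha\ge1$, and suppose that $|h(w)|\exp(-|w|^\beta)$ is bounded on the sector for some $\beta\in[0,\alpha)$. If $|h|\le M$ on the boundary of the sector, then $|h|\le M$ on the whole sector.
\end{fact}

\section{Quadratic domains}\label{domains}

For $z\ne0$ and $C\ge1$, put
\[
q(z):=\frac{\re z}{\sqrt{|z|}},\qquad Q_C:=\{z:\ q(z)>C\}.
\]
In polar coordinates, $Q_C$ is given by $|\theta|<\pi/2$ and $\rho>C^2/\cos^2\theta$. It is therefore a domain, and it meets $\RR$ in $(C^2,+\infty)$. On $Q_C$ we have $C^2<\re z\le|z|<(\re z)^2$.

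\subsection*{Convention}
From now on, limits and the symbols $O$ and $o$ in the complex variable $z$ refer to $q(z)\to+\infty$. For instance, $f(z)=O(g(z))$ means that $|f/g|$ is bounded on some $Q_C$. By the inequalities above,
\begin{equation}\label{logsmall}
\re z\to+\infty\qquad\text{and}\qquad\log z=o(\re z).
\end{equation}

\begin{lemma}\label{geometry}
\leavevmode
\begin{enumerate}
\item Every $\Omega_D$ contains some $Q_C$. Conversely, given $C$, there is $D>0$ such that $w+D\sqrt{1+w}\in Q_C$ whenever $\re w\ge0$.
\item If $s>0$, $z\in Q_1$ and $|w-sz|\le\frac s2\re z$, then $q(w)\ge\frac{\sqrt s}{3}q(z)$. In particular, if $z\in Q_{3C}$ and $|w-z|\le1$, then $w\in Q_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $D$. For $z\in Q_1$, put $u:=\sqrt{z+1+D^2/4}-D/2$ and $w:=u^2-1$. Then $z=w+Du$, and $u=\sqrt{1+w}$ because $\re u>0$. Since $u=O(\sqrt{|z|})=o(\re z)$, we have $\re w>0$ for all $z$ in some $Q_C$.

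Conversely, let $\re w\ge0$, $u:=\sqrt{1+w}$ and $z:=w+Du$. Then $\re z\ge D|u|/\sqrt2$ and $|z|\le(1+D)|u|^2$. Hence $q(z)\ge D/\sqrt{2+2D}$, which exceeds $C$ if $D$ is large.

(2) We have $\re w\ge\frac s2\re z$ and $|w|\le\frac{3s}2|z|$, so $q(w)\ge\sqrt{s/6}\,q(z)$. For the last assertion, take $s=1$ and note that $\re z>9$ on $Q_{3C}$.
\end{proof}

Let $\phi$ be holomorphic on some $Q_C$ and real on the real axis. I call $\phi$ \textbf{admissible} if $q(\phi(z))\to+\infty$, that is, if every $Q_C$ contains $\phi(Q_D)$ for some $D$. Compositions of admissible maps are admissible. The principal branch of $\log$ is admissible, since its real part tends to $+\infty$ and its imaginary part is bounded. By Lemma \ref{geometry}(2), $\phi$ is also admissible in each of the following cases:
\begin{enumerate}
\item[(A1)] $\phi(z)=sz+o(\re z)$ with $s>0$;
\item[(A2)] $\phi(z)=\psi(z)+o(1)$ with $\psi$ admissible.
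\end{enumerate}

\section{The exponential order}\label{order}

Let $\OO$ be the $\RR$-algebra of real germs $f$ at $+\infty$ that extend holomorphically to some $Q_C$ and satisfy $f(z)=O(e^{Nz})$ for some $N$. The extension is unique, and I denote it by $f$ as well. The \textbf{order} of $f\in\OO$ is
\[
\ord f:=\sup\{r\in\RR:\ f(z)=O(e^{-rz})\}\in\RR\cup\{\infty\}.
\]
If $r<\ord f$, then $f(z)=o(e^{-rz})$. Multiplication by $e^{-rx}$ adds $r$ to the order, and
\[
\ord(fg)\ge\ord f+\ord g,\qquad\ord(f+g)\ge\min\{\ord f,\ord g\},
\]
with equality in the second relation if $\ord f\ne\ord g$.

\begin{lemma}[{cf.\ \cite[Lemma 24.37]{IY}}]\label{unique}
If $f\in\OO$ and $\ord f=\infty$, then $f=0$.
\end{lemma}

\begin{proof}
We have $|f|\le M$ on some $Q_C$. Take $D$ as in Lemma \ref{geometry}(1), and put $h(w):=f(w+D\sqrt{1+w})$ for $\re w\ge0$. For each $n\in\NN$, the function $h(w)e^{nw}$ has modulus at most $Me^{n\re w}$, and it is bounded on the positive real axis because $\ord f>n$. By Fact \ref{PL} for the two quadrants, it is bounded on the right half-plane. By Fact \ref{PL} for this half-plane, it is bounded by $M$. Letting $n\to\infty$ gives $h=0$, and hence $f=0$.
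\end{proof}

Thus $e^{-\ord(f-g)}$ is an ultrametric on $\OO$, and all topological terms applied to $\OO$ refer to it. Addition and multiplication are continuous, so the closure of a subalgebra is a subalgebra. The next lemma provides further continuous operations.

\begin{lemma}\label{continuity}
Let $f\in\OO$ be nonzero.
\begin{enumerate}
\item We have $f'\in\OO$ and $\ord f'\ge\ord f$.
\item If $\phi$ is admissible and $\phi(z)=sz+o(\re z)$ with $s\ge0$, then $f\circ\phi\in\OO$ and $\ord(f\circ\phi)\ge s\ord f$. In particular, $f\circ\log\in\OO$ and $\ord(f\circ\log)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r<\ord f$, so that $|f(z)|\le|e^{-rz}|$ on some $Q_C$. By Lemma \ref{geometry}(2) and Cauchy's estimate on discs of radius $1$, we have $|f'(z)|\le e^{|r|}|e^{-rz}|$ on $Q_{3C}$. This gives (1). For (2), choose $D$ with $\phi(Q_D)\subseteq Q_C$. On $Q_D$,
\[
|f(\phi(z))|\le e^{-r\re\phi(z)}=e^{-(rs+o(1))\re z},
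\]
so $\ord(f\circ\phi)\ge rs$. By \eqref{logsmall}, this applies to $\phi=\log$ with $s=0$.
\end{proof}

\begin{lemma}\label{taylor}
Let $\K$ be a closed subalgebra of $\OO$, and let $\epsilon\in\K$ have positive order. Let $\Phi(z,w)=\sum_ic_i(z)w^i$ be holomorphic on $Q_C\times\{|w|<\frac12\}$, with all $c_i\in\K$ and $|\Phi(z,w)|\le M|e^{Nz}|$ for some $M$ and $N$. Then $\Phi(x,\epsilon(x))\in\K$.
\end{lemma}

\begin{proof}
Cauchy's estimates give $|c_i(z)|\le2^iM|e^{Nz}|$. Fix $0<r<\ord\epsilon$, and increase $C$ so that $|\epsilon(z)|\le|e^{-rz}|\le\frac14$ on $Q_C$. Then, for all $n\ge0$,
\[
\Big|\Phi(z,\epsilon(z))-\sum_{i<n}c_i(z)\epsilon(z)^i\Big|\le2^{n+1}M\,|e^{(N-nr)z}|\quad\text{on }Q_C.
\]
So $\Phi(x,\epsilon(x))$ belongs to $\OO$ and is a limit of elements of $\K$.
\end{proof}

\section{The construction}\label{construction}

\subsection*{The field of germs}
Put $\F_0:=\RR$. Given a subalgebra $\F_k$ of $\OO$, let $\PP_{k+1}$ be the algebra of all finite sums
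\begin{equation}\label{sum}
p=\sum_{r\in\RR}(a_r\circ\log)\,e^{-rx},\qquad a_r\in\F_k.
\end{equation}
It is contained in $\OO$ by Lemma \ref{continuity}(2). Let $\F_{k+1}$ be its closure in $\OO$. By induction, $\F_k\subseteq\F_{k+1}$ for all $k$, and I put $\F:=\bigcup_k\F_k$.

Since $\F_k\circ\log\subseteq\F_{k+1}$, we have $\exp\in\F_1$, $x\in\F_2$ and $\log\in\F_3$. The finite sums in \eqref{dulac} lie in $\PP_2$, and they converge to $f$ in $\OO$ by Lemma \ref{geometry}(1). Hence $\A\subseteq\F_2$.

\begin{prop}\label{field}
Each $\F_k$ is a field, and the following hold.
\begin{enumerate}
\item Let $k>0$. The order of a sum \eqref{sum} in $\PP_k$ is $\min\{r:\ a_r\ne0\}$, where $\min\emptyset=\infty$. Every nonzero $f\in\F_k$ can be written as
\begin{equation}\label{normal}
f=(a\circ\log)\,e^{-rx}(1+\epsilon),
\end{equation}
with $r=\ord f$, $\ 0\ne a\in\F_{k-1}$, $\ \epsilon\in\F_k$ and $\ord\epsilon>0$.
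\item Every nonzero $f\in\F_k$ is ultimately positive or ultimately negative. If it is positive, then $f^s\in\F_k$ for all $s\in\RR$, $\ \log f\in\F_{k+1}$, and
\[
(\log f)(z)=-(\ord f)\,z+o(\re z).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By induction on $k$; the case $k=0$ is clear, so let $k>0$.

(1) If $0\ne a\in\F_{k-1}$, then $a\circ\log$ and $(1/a)\circ\log$ have order at least $0$ and product $1$, so both have order $0$. The nonzero terms of \eqref{sum} therefore have the distinct orders $r$, which proves the first assertion.

Now let $0\ne f\in\F_k$. By Lemma \ref{unique}, $r:=\ord f$ is finite. Choose $p\in\PP_k$ with $\ord(f-p)>r$. Then $\ord p=r$, and the term $t=(a_r\circ\log)e^{-rx}$ of $p$ satisfies $\ord(f-t)>r$. Since $1/t$ lies in $\PP_k$ and has order $-r$, we can take $a:=a_r$ and $\epsilon:=(f-t)/t$.

(2) By \eqref{normal}, $f$ ultimately has the sign of $a$. If this sign is positive, then
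\begin{align*}
f^s&=(a^s\circ\log)\,e^{-rsx}(1+\epsilon)^s,\\
\log f&=-rx+(\log a)\circ\log+\log(1+\epsilon).
\end{align*}
Lemma \ref{taylor}, applied to $(1+w)^s$ and $\log(1+w)$, shows that $(1+\epsilon)^s$ and $\log(1+\epsilon)$ lie in $\F_k$. By induction $a^s\in\F_{k-1}$ and $\log a\in\F_k$, and we have $x\in\F_2\subseteq\F_{k+1}$. Hence $f^s\in\F_k$ and $\log f\in\F_{k+1}$. Also by induction, $(\log a)(z)=O(z)$, so $(\log a)(\log z)=O(\log z)=o(\re z)$; this gives the estimate for $\log f$. Finally, taking $s=-1$ shows that $\F_k$ is a field.
\end{proof}

\subsection*{The expansion map}
Each $m\in L$ is uniquely of the form $(n\circ\log)e^{-rx}$ with $n\in L$ and $r\in\RR$. Call $r$ the order of $m$, and define the order of a nonzero series in $\RL$ to be that of its leading monomial. This is a valuation on $\RL$, and $\RL$ is complete for it: in a Cauchy sequence, the part of order at most $r$ is eventually constant for each $r$, and these parts fit together to form the limit. The termwise substitution $F\mapsto F\circ\log$ is an embedding of $\RL$ into itself, and it sends nonzero series to series of order $0$.

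Let $T_0$ be the inclusion of $\RR$ in $\RL$. Given an $\RR$-algebra embedding $T_k:\F_k\to\RL$, define $T_{k+1}$ on $\PP_{k+1}$ by
\begin{equation}\label{Tdef}
T_{k+1}\Big(\sum_r(a_r\circ\log)\,e^{-rx}\Big):=\sum_r\big((T_ka_r)\circ\log\big)\,e^{-rx}.
\end{equation}
By Proposition \ref{field}(1), a sum \eqref{sum} determines its coefficients $a_r$, and $T_{k+1}$ preserves $\ord$. So $T_{k+1}$ is an isometric $\RR$-algebra homomorphism, and it extends by continuity to one on $\F_{k+1}$.

The map $T_1$ extends $T_0$. If $T_k$ extends $T_{k-1}$, then $T_{k+1}$ agrees with $T_k$ on $\PP_k$, and hence on $\F_k$. The $T_k$ thus have a common extension $T:\F\to\RL$.

\begin{prop}\label{isqaa}
The triple $(\F,L,T)$ is a qaa field.
\end{prop}

\begin{proof}
The map $T$ is injective, being an isometry. I prove by induction on $k$ that, for nonzero $f\in\F_k$,
\begin{enumerate}
\item[(a)] every truncation of $Tf$ lies in $T(\F_k)$;
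\item[(b)] if $cm$ is the leading term of $Tf$, then $f/(cm)\to1$ at $+\infty$.
\end{enumerate}
Both are clear for $k=0$, so let $k>0$.

For (a), consider a monomial $m=(n\circ\log)e^{-sx}$, and choose $p\in\PP_k$ as in \eqref{sum} with $\ord(f-p)>s$. Then $\ord(Tf-Tp)>s$, so
\[
(Tf)_m=(Tp)_m=\sum_{r<s}\big((Ta_r)\circ\log\big)e^{-rx}+\big((Ta_s)_n\circ\log\big)e^{-sx}.
\]
By induction $(Ta_s)_n\in T(\F_{k-1})$, so this series lies in $T(\PP_k)$.

For (b), write $f$ as in \eqref{normal}. Then $Tf=((Ta)\circ\log)e^{-rx}(1+T\epsilon)$ with $\ord T\epsilon>0$. If $cn$ is the leading term of $Ta$, that of $Tf$ is therefore $c(n\circ\log)e^{-rx}$. Now (b) follows from $a/(cn)\to1$ and $\epsilon\to0$.

Statement (a) gives condition (ii) of Definition \ref{qaa}. For condition (iii), put $h:=f-T^{-1}((Tf)_n)$. All monomials of $Th$ are smaller than $n$, so $h=o(n)$ by (b).
\end{proof}

This proves Theorem \ref{main}(1).

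\begin{nrmk}\label{supports}
By \eqref{Tdef} and induction, $L\subseteq\F$ and $Tm=m$ for $m\in L$. By continuity, $T$ sends each almost regular germ to its Dulac series. For $f\in\F_{k+1}$ and $s\in\RR$, the part of $Tf$ of order at most $s$ is a finite sum as in \eqref{Tdef}. It follows by induction that, for $f\in\F_k$, the series $Tf$ involves only the first $k$ of the germs $\exp,x,\log,\log_2,\dots$, that it has only finitely many exponent vectors in each bounded subset of $\RR^k$, and that its support has reverse order type at most $\omega^k$.
\end{nrmk}

\section{Closure under differentiation}\label{diff}

\begin{prop}\label{derivative}
If $f\in\F_k$, then $f'\in\F_k$.
\end{prop}

\begin{proof}
This is clear for $k=0$. Assume it for $k$, and let $a\in\F_k$. Then
\begin{equation}\label{chain}
\big((a\circ\log)\,e^{-rx}\big)'=\big((a'e^{-x}-ra)\circ\log\big)\,e^{-rx}.
\end{equation}
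Here $a'e^{-x}\in\F_k$, because $a'=0$ if $k=0$ and $e^{-x}\in\F_k$ if $k>0$. So differentiation maps $\PP_{k+1}$ into itself. It is continuous by Lemma \ref{continuity}(1), so it also maps $\F_{k+1}$ into itself.
\end{proof}

\section{Closure under $\log$-composition}\label{comp}

Since $\F$ is a field and $(-\log)\circ g=\log\circ(1/g)$, it remains to show that $f\circ\log\circ g\in\F$ for $f,g\in\F$ with $g$ infinitely increasing.

Let $g\in\F_l$ be infinitely increasing. Then $l>0$ and $s:=-\ord g\ge0$. By Proposition \ref{field}, we have $g=(a\circ\log)e^{sx}(1+\epsilon)$ as in \eqref{normal}, and
\begin{equation}\label{logg}
(\log g)(z)=sz+o(\re z).
\end{equation}
If $s=0$, then $a\in\F_{l-1}$ is infinitely increasing too, and
\begin{equation}\label{split}
\log g=\psi+\delta,\qquad\text{where }\psi:=\log\circ a\circ\log,\quad\delta:=\log(1+\epsilon).
\end{equation}
Here $\delta\in\F_l$ by Lemma \ref{taylor}, and $\ord\delta\ge\ord\epsilon>0$.

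\begin{lemma}\label{adm}
If $g\in\F_l$ is infinitely increasing, then $\log g$ is admissible.
\end{lemma}

\begin{proof}
By induction on $l$. If $s>0$, use \eqref{logg} and (A1). If $s=0$, then $\log a$ is admissible by induction. Hence so is $\psi$, and \eqref{split} and (A2) apply.
\end{proof}

\begin{thm}\label{composition}
If $f\in\F_k$ and $g\in\F_l$ is infinitely increasing, then $f\circ\log\circ g\in\F_{k+l}$.
\end{thm}

\begin{proof}
I use lexicographic induction on $(k,l)$. For $k=0$ the germ $f$ is constant, so let $k>0$.

\smallskip
\noindent\textbf{Case 1: $s>0$.}
By \eqref{logg} and Lemmas \ref{adm} and \ref{continuity}(2), the linear map $f\mapsto f\circ\log\circ g$ from $\OO$ to $\OO$ is continuous. As $\F_{k+l}$ is closed, we may assume that $f=(b\circ\log)e^{-rx}$ with $b\in\F_{k-1}$. Then
\[
f\circ\log\circ g=\big(b\circ\log\circ(\log g)\big)\cdot g^{-r}.
\]
By Proposition \ref{field}(2), we have $g^{-r}\in\F_l$ and $\log g\in\F_{l+1}$. Since $\log g$ is infinitely increasing, the inductive hypothesis for $(k-1,l+1)$ puts the first factor in $\F_{k+l}$.

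\smallskip
\noindent\textbf{Case 2: $s=0$.}
By Proposition \ref{derivative} and the inductive hypothesis for $(k,l-1)$, each $f^{(i)}\circ\log\circ a$ lies in $\F_{k+l-1}$. Hence each $f^{(i)}\circ\psi$ lies in $\F_{k+l}$.

Choose $C$ and $N\ge0$ with $|f(z)|\le|e^{Nz}|$ on $Q_C$. The map $\psi$ is admissible by Lemma \ref{adm} applied to $a$, and $\psi(z)=o(\re z)$ by \eqref{logg} and \eqref{split}. So there is $D$ such that $\psi(z)\in Q_{3C}$ and $|\psi(z)|\le\re z$ for $z\in Q_D$. By Lemma \ref{geometry}(2), the function
\[
\Phi(z,w):=f(\psi(z)+w)=\sum_{i\ge0}\frac{f^{(i)}(\psi(z))}{i!}\,w^i
\]
is holomorphic on $Q_D\times\{|w|<\frac12\}$, and $|\Phi(z,w)|\le e^N|e^{Nz}|$ there. Lemma \ref{taylor} now gives $f\circ\log\circ g=\Phi(x,\delta(x))\in\F_{k+l}$.
\end{proof}

Together with Proposition \ref{derivative}, this proves Theorem \ref{main}(2).

\section{Concluding remarks}\label{remarks}

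The field $\F$ is a Hardy field by Proposition \ref{derivative}, and it contains the field constructed in \cite{S}. Indeed, a germ with a strong asymptotic expansion in the sense of \cite{S} is the limit in $\OO$ of the partial sums of that expansion. By induction, the field with index $k$ in \cite{S} is therefore contained in the field $\F_{k+1}$ defined here, and the two expansion maps agree on it.

Three further statements appear in the course of the proof in \cite{S}, none of which is part of Theorem \ref{main}. The first is $T(f')=(Tf)'$. It follows here by induction and continuity, because termwise differentiation of series satisfies \eqref{chain} and does not lower the order. The other two are that $T$ commutes with formal $\log$-composition, and that all asymptotic relations for a given germ hold on a single domain. The present argument does not need them, and I do not reprove them.

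\begin{thebibliography}{9}

\bibitem{GKS}
Z. Galal, T. Kaiser and P. Speissegger, \emph{Ilyashenko algebras based on transserial asymptotic expansions}, Adv. Math. \textbf{367} (2020), 107095; arXiv:1806.01732.

\bibitem{I}
Yu. Ilyashenko, \emph{Finiteness theorems for limit cycles}, Translations of Mathematical Monographs 94, Amer. Math. Soc., 1991.

\bibitem{IY}
Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.

\bibitem{KRS}
T. Kaiser, J.-P. Rolin and P. Speissegger, \emph{Transition maps at non-resonant hyperbolic singularities are o-minimal}, J. Reine Angew. Math. \textbf{636} (2009), 1--45.

\bibitem{LR}
A. H. Lightstone and A. Robinson, \emph{Nonarchimedean fields and asymptotic expansions}, North-Holland, 1975.

\bibitem{PRT}
D. Panazzolo, M. Resman and L. Teyssier, \emph{Rigidity of saddle loops}, arXiv:2112.15058.

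\bibitem{S}
P. Speissegger, \emph{Quasianalytic Ilyashenko algebras}, Canad. J. Math. \textbf{70} (2018), no.~1; arXiv:1606.02751.

\bibitem{T}
E. C. Titchmarsh, \emph{The theory of functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
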